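\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Nondegenerate Coupling over a Four-Manifold}
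\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We classify the fat vectors of connections with arbitrary compact
connected structure group over a four-manifold. Either the whole
convex hull of the orbit of a fat vector is fat, or the vector is
dominated by its component in a single ideal $\so(3)$, on which the
connection is definite. It follows that a closed four-manifold is the
base of a symplectically fat bundle if and only if it is symplectic
or carries a definite connection. We also obtain a criterion for a
given bundle to admit a fat vector, and show that every symplectic
coupling form on a bundle of coadjoint orbits deforms to a weak
coupling form over the base or over its twistor space.
\end{abstract}

\section{Introduction}

Our subject is the existence problem for symplectically fat bundles,
that is, for bundles on which minimal coupling yields a symplectic
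form.

Let $P\rightarrow B$ be a principal bundle with compact connected
structure group $G$, and let $\theta$ be a connection with curvature
$F$. We identify the Lie algebra $\g$ with its dual. A vector
$\xi\in\g$ is called \textit{fat} if the $2$-form
\begin{equation}\label{eq:intro}
\langle\xi,F\rangle
\end{equation}
is nondegenerate on every horizontal space of $P$. By the theorem of
Sternberg and Weinstein \cite{St,We}, this happens exactly when the
\textit{coupling form} on the associated bundle with fiber the orbit
$\Orb_{\xi}$ is symplectic. The base itself need not be symplectic:
the standard example is $\mathbb{CP}^{3}\rightarrow S^{4}$.

The problem of deciding which manifolds and which bundles admit fat
vectors goes back to \cite{We}. For canonical connections on
homogeneous bundles, the fat vectors were studied in \cite{Le,KTW}.
Twistor spaces of pinched Riemannian manifolds give further
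examples~\cite{Re}. The general obstruction found in \cite{We} is the
nonvanishing of a characteristic number of $P$; it was computed in
many cases in \cite{FZ}. Once the group and the bundle are allowed to
vary, this obstruction says nothing about an oriented four-dimensional
base. For instance, it is satisfied by every nonzero vector in every
$SU(n)$-bundle with $c_{2}\neq0$.

The closest earlier results concern four-dimensional bases and the
groups $SO(3)$ and $SO(4)$. Derdzi\'nski and Rigas \cite{DR} proved
that the Hopf bundle is the only fat $3$-sphere bundle over $S^{4}$.
An $SO(3)$-connection over a four-manifold with a fat vector is called
\textit{definite}. Such connections, and the symplectic structures
which they induce on twistor spaces, were investigated by Fine and
Panov~\cite{FP}. One might hope that larger groups give more freedom,
and that every oriented four-manifold is the base of some fat bundle.
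To our knowledge this has remained undecided, even for
$S^{1}\times S^{3}$. We show that larger groups give no new bases at
all.

Our method is pointwise. The $2$-forms on $\R^{4}$ with positive
square form a cone $\N$ which is homotopy equivalent to $S^{2}$. The
curvature maps a fat orbit to $\N$ and so defines a class of square
zero in the second cohomology of the flag manifold of $G$. Such a
class is either zero or comes from one factor of rank one. On the
other hand, the orbit is filled with round $2$-spheres attached to the
roots, and their images are ellipsoids. We prove a \textit{minimum
principle} for the Pfaffian on an ellipsoid of degree zero. It allows
us to push a fat orbit inward along the roots.

\begin{claim}
{\rm(}Dichotomy Theorem{\rm)}.
Let $\xi$ be a fat vector of a connection over a connected
four-manifold. Then exactly one of the following holds.

{\rm(I)} Every vector in the convex hull of $\Orb_{\xi}$ is fat. In
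particular, the central component of $\xi$ defines a symplectic form
on the base.

{\rm(II)} There is an ideal $\s\cong\so(3)$ of $\g$ on which the
connection is definite, and the $\s$-component of $\xi$ dominates the
remaining components in the sense of inequality \eqref{eq:dominate}.
\end{claim}

\begin{claim}
{\rm(}Existence Theorem{\rm)}.
A closed connected four-manifold is the base of a principal bundle
with compact connected structure group and a fat vector if and only
if it admits a symplectic form or a definite connection.
\end{claim}

Thus $S^{1}\times S^{3}$ is not such a base. More generally, for a
closed oriented $3$-manifold $Y$, the product $S^{1}\times Y$ is such
a base precisely when $Y$ fibers over the circle.

\begin{claim}
{\rm(}Deformation Theorem{\rm)}.
Every symplectic coupling form on a bundle of coadjoint orbits over a
connected four-manifold deforms, through symplectic coupling forms, to
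a weak coupling form over the base or over the twistor space of a
definite connection.
\end{claim}

The use of ellipsoids to move a spectrum inside its convex hull is
familiar from the theory of numerical ranges \cite{AT,Ta}; see
Remark~\ref{rem:AT}. What is needed here, in addition, is the minimum
principle for an indefinite form and the cohomological selection of
the exceptional factor.

We stress the limits of these results. They concern dimension four
only. The dichotomy is false in every higher even dimension
(Example~\ref{ex:spheres}), and there we do not solve the existence
problem. In dimension four the problem is reduced to the groups $U(1)$
and $SO(3)$; we do not determine which four-manifolds are symplectic
or carry definite connections. Connections with infinite-dimensional
Hamiltonian holonomy are not considered.

Section~2 recalls minimal coupling and definite connections.
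Section~3 treats the curvature at one point. Its result is
Theorem~\ref{th:point}, which rests on Lemmas~\ref{lem:min}
and~\ref{lem:square} and Proposition~\ref{prop:convex}. In Section~4
we return to bundles. The three claims are proved there as
Theorems~\ref{th:dichotomy}, \ref{th:bases} and~\ref{th:deform}, and
the criterion for a fixed bundle is Theorem~\ref{th:bundles}.

\section{Minimal coupling}

This section fixes the notation and collects the known facts that we
use.

\subsection{Preliminaries}
Throughout, $G$ is a compact connected Lie group. Its Lie algebra
splits into the center and the simple ideals,
\begin{equation}\label{eq:split}
\g=\z\oplus\g_{1}\oplus\dots\oplus\g_{r}.
\end{equation}
We fix an invariant inner product and use it to identify $\g$ with
$\g^{\ast}$. The components of $\xi\in\g$ in $\z$ and in a simple
ideal $\s$ are denoted by $\xi_{\z}$ and $\xi_{\s}$. The stabilizer of
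$\xi$ is $G_{\xi}$ and its orbit is $\Orb_{\xi}$. Since $G$ is
connected, $\Orb_{\xi}$ is the product of the orbits of the
components of $\xi$. Averaging over $G$ gives
\begin{equation}\label{eq:center}
\xi_{\z}\in\conv\Orb_{\xi}.
\end{equation}

Let $\pi:\,P\rightarrow B$ be a principal $G$-bundle over a connected
manifold, with connection form $\theta$ and curvature form $F$. For
$p\in P$ over $b\in B$, we identify the horizontal space at $p$ with
$T_{b}B$ and obtain a linear map
$$
R_{p}:\,\g\rightarrow\Lambda^{2}T_{b}^{\ast}B,\qquad
R_{p}(\xi)=\langle\xi,F_{p}\rangle.
$$
It satisfies
\begin{equation}\label{eq:equiv}
R_{pg}(\xi)=R_{p}(\Ad_{g}\xi).
\end{equation}
If $\zeta\in\z$, then $R_{p}(\zeta)$ depends only on $b$ and defines a
$2$-form $R(\zeta)$ on $B$. By the Bianchi identity this form is
closed. Its cohomology class does not depend on the connection.

\subsection{Fat vectors}

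\begin{definition}
A vector $\xi\in\g$ is \textit{fat} for $\theta$ if $R_{p}(\xi)$ is
nondegenerate for every $p\in P$.
\end{definition}

By \eqref{eq:equiv}, fatness is a property of the orbit $\Orb_{\xi}$.
The form $d\langle\xi,\theta\rangle$ descends to a closed $2$-form
$\Omega_{\xi}$ on
$$
P/G_{\xi}=P\times_{G}\Orb_{\xi},
$$
called the \textit{coupling form}. On the fibers it is the
Kirillov--Kostant--Souriau form, up to a sign convention. The
horizontal spaces are $\Omega_{\xi}$-orthogonal to the fibers, and on
them $\Omega_{\xi}$ equals $R_{p}(\xi)$. Hence $\Omega_{\xi}$ is
symplectic if and only if $\xi$ is fat. More generally, let $M$ be a
Hamiltonian $G$-manifold with moment map $\mu$. The coupling form on
$P\times_{G}M$ is symplectic if and only if all vectors in $\mu(M)$
are fat \cite{St,We,GLS}.

\textbf{Weak coupling.}
Let $\rho:\,X\rightarrow Z$ be a fibration with compact fibers over a
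symplectic manifold $(Z,\omega)$, and let $\Omega$ be a closed
$2$-form on $X$ which is symplectic on the fibers. If $Z$ is compact,
then
\begin{equation}\label{eq:weak}
\rho^{\ast}\omega+t\Omega
\end{equation}
is symplectic for all small $t>0$ \cite{Th,GLS}. We refer to the forms
\eqref{eq:weak} with $t\rightarrow0$ as \textit{weak coupling forms}
over $Z$.

\subsection{Definite connections}
Let $B$ be four-dimensional, and let $E\rightarrow B$ be an oriented
Euclidean bundle of rank three. The cross product identifies $E$ with
$\so(E)$, so the curvature of a metric connection is a bundle map
$E\rightarrow\Lambda^{2}T^{\ast}B$.

\begin{definition}[\cite{FP}]
The connection is \textit{definite} if the wedge product pulls back
under this map to a definite quadratic form on each fiber of $E$.
\end{definition}

Equivalently, all nonzero vectors of $\so(3)$ are fat for the frame
bundle of $E$. A definite connection orients $B$ so that the form is
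positive. The coupling form makes the unit sphere bundle of $E$ a
symplectic six-manifold, called the \textit{twistor space} of the
connection. The following fact is known \cite{DR,FP}. We write $\chi$
for the Euler characteristic and $\tau$ for the signature.

\begin{proposition}\label{prop:definite}
If $E$ has a definite connection and $B$ is closed, then, for the
induced orientation, $E\cong\Lambda^{+}$ and
\begin{equation}\label{eq:ht}
p_{1}(E)[B]=2\chi(B)+3\tau(B)>0.
\end{equation}
\end{proposition}

\begin{proof}
Choose a Riemannian metric. The curvature embeds $E$ as a positive
subbundle of $\Lambda^{2}$. This subbundle meets $\Lambda^{-}$
trivially and therefore projects isomorphically onto $\Lambda^{+}$.
The equality in \eqref{eq:ht} is the standard formula for
$p_{1}(\Lambda^{+})$. The Chern--Weil form of $p_{1}(E)$ is
$(4\pi^{2})^{-1}\sum F_{i}\wedge F_{i}$, where $F_{1},F_{2},F_{3}$ are
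the components of the curvature in an orthonormal frame. This form is
positive.
\end{proof}

\section{Linear images of orbits}

Let $V=\Lambda^{2}\R^{4}$. Fix a volume element $\mathrm{vol}$ and
define a quadratic form by $v\wedge v=q(v)\,\mathrm{vol}$. It has
signature $(3,3)$, and $v$ is nondegenerate if and only if
$q(v)\neq0$. Put
$$
\N=\{v\in V\mid q(v)>0\}.
$$
In this section we describe all pairs consisting of a linear map
$R:\,\g\rightarrow V$ and an orbit with $R(\Orb_{\xi})\subset\N$.

\subsection{Ellipsoids}
Let $\Pi\subset V$ be a positive definite subspace of dimension three.
Then $\Pi^{\perp}$ is negative definite. Contracting the
$\Pi^{\perp}$-component shows that the orthogonal projection
\begin{equation}\label{eq:proj}
\pr_{\Pi}:\,\N\rightarrow\Pi\setminus\{0\}
\end{equation}
is a deformation retraction. Thus $\N$ is homotopy equivalent to
$S^{2}$. Fix a generator $u\in H^{2}(\N;\mathbb{Z})$. It satisfies
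\begin{equation}\label{eq:u}
u^{2}=0.
\end{equation}
The \textit{degree} of a map $S^{2}\rightarrow\N$ is the value of $u$
on it. Its sign will play no role.

\begin{lemma}\label{lem:min}
{\rm(}Minimum principle{\rm)}.
Let $D\subset\R^{3}$ be a closed round ball with boundary $S$, and let
$f(y)=v+Ly$ be an affine map $\R^{3}\rightarrow V$ with
$f(S)\subset\N$.

{\rm(a)} If $f|_{S}$ has degree zero, then
\begin{equation}\label{eq:min}
\min_{D}q\circ f=\min_{S}q\circ f.
\end{equation}

{\rm(b)} If $f|_{S}$ has nonzero degree, then $q\circ L$ is positive
definite, and the set $\{y\in\R^{3}\mid q(f(y))\leq0\}$ lies in the
interior of $D$.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:min} fails. Then the minimum over $D$ is
attained at an interior point $y_{0}$, which is critical for
$q\circ f$. Hence $f(y_{0})$ is orthogonal to the image of $L$, and
\begin{equation}\label{eq:taylor}
q(f(y_{0}+y))=q(f(y_{0}))+q(Ly).
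\end{equation}
If $q(Ly)\leq0$ for some $y\neq0$, then the line $y_{0}+\R y$ meets
$S$ at a point where $q\circ f\leq q(f(y_{0}))$. This contradicts the
failure of \eqref{eq:min}. So $q\circ L$ is positive definite, and
$\Pi=L(\R^{3})$ is a positive subspace of dimension three. We have
$$
\pr_{\Pi}f(y)=L(y-y_{0}).
$$
Since $y_{0}$ is an interior point, \eqref{eq:proj} shows that
$f|_{S}$ has degree $\pm1$. This proves~(a).

If the degree is nonzero, then $f(D)$ is not contained in $\N$.
Therefore \eqref{eq:min} fails and $q(f(y_{0}))\leq0$, and the
preceding argument applies. By \eqref{eq:taylor}, the set where
$q\circ f\leq0$ is convex. It contains $y_{0}$ and misses $S$, so it
lies in the interior of $D$.
\end{proof}

\textbf{The norm of a definite map.}
Let $\s$ be a Euclidean space of dimension three, and let
$L:\,\s\rightarrow V$ be a linear map with $q\circ L$ positive
definite. For $v\in V$ put
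\begin{equation}\label{eq:norm}
K(v)=\{y\in\s\mid q(v+Ly)\leq0\},\qquad
\|v\|_{L}=\max_{y\in K(v)}|y|.
\end{equation}
These do not change if $q$ is multiplied by a positive constant.

\begin{lemma}\label{lem:norm}
The function $\|\cdot\|_{L}$ is a norm on $V$ which depends
continuously on $L$. If $c>\|v\|_{L}$, then $y\mapsto v+Ly$ maps the
sphere $|y|=c$ to $\N$ with degree $\pm1$.
\end{lemma}

\begin{proof}
Write $v=La+w$ with $w$ orthogonal to $\Pi=L(\s)$, and put
$|w|=(-q(w))^{1/2}$. Then
\begin{equation}\label{eq:K}
K(v)=-a+|w|\,K_{0},\qquad K_{0}=\{y\mid q(Ly)\leq1\}.
\end{equation}
The set $K_{0}$ is a solid ellipsoid centered at the origin. Hence
$K(v)$ is compact and nonempty, $K(tv)=tK(v)$ for real $t$, and
$K(v+v')\subset K(v)+K(v')$. Moreover, $K(v)=\{0\}$ only for $v=0$.
So $\|\cdot\|_{L}$ is a norm, and \eqref{eq:K} gives the continuity.

If $c>\|v\|_{L}$, then the sphere $|y|=c$ misses $K(v)$ and encloses
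$-a$. Since $\pr_{\Pi}(v+Ly)=L(y+a)$, the degree is $\pm1$.
\end{proof}

\subsection{The class of an orbit}
Fix a maximal torus $T\subset G$ with Lie algebra $\tor$ and Weyl
group $W$. We regard the roots as vectors in $\tor$ and choose simple
roots $\alpha_{1},\dots,\alpha_{l}$. Every orbit contains a unique
dominant vector.

\textbf{Root spheres.}
A root $\alpha$ determines a subalgebra
$\mathfrak{k}_{\alpha}\cong\so(3)$ containing $\alpha$, a connected
subgroup $K_{\alpha}$, and a $2$-sphere
$C_{\alpha}=K_{\alpha}T/T\subset G/T$. Write $\zeta\in\tor$ as
\begin{equation}\label{eq:root}
\zeta=\zeta^{0}+c\alpha,\qquad\langle\zeta^{0},\alpha\rangle=0.
\end{equation}
The group $K_{\alpha}$ fixes $\zeta^{0}$ and rotates
$\mathfrak{k}_{\alpha}$. If $c\neq0$, the map $gT\mapsto\Ad_{g}\zeta$
therefore takes $C_{\alpha}$ diffeomorphically onto the boundary of
the ball
\begin{equation}\label{eq:ball}
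D_{\alpha}(\zeta)
=\zeta^{0}+\{y\in\mathfrak{k}_{\alpha}\mid|y|\leq|c\alpha|\}.
\end{equation}
This ball contains the segment $[\zeta,s_{\alpha}\zeta]$, where
$s_{\alpha}$ is the reflection in $\alpha$.

Now fix a linear map $R:\,\g\rightarrow V$ and put
$$
m(\xi)=\min_{g\in G}q(R(\Ad_{g}\xi)).
$$
This is a continuous invariant function on $\g$, and
$R(\Orb_{\xi})\subset\N$ if and only if $m(\xi)>0$. For $\xi\in\tor$
with $m(\xi)>0$ we define
$$
\varphi_{\xi}:\,G/T\rightarrow\N,\qquad
\varphi_{\xi}(gT)=R(\Ad_{g}\xi),
$$
and
\begin{equation}\label{eq:class}
x(\xi)=\varphi_{\xi}^{\ast}u\in H^{2}(G/T;\R).
\end{equation}
By homotopy invariance, $x$ is locally constant on the open set
$\{m>0\}\subset\tor$. As $G$ is connected, the degree of
$\varphi_{\xi}$ on any translate $gC_{\alpha}$ is the value of
$x(\xi)$ on $C_{\alpha}$.

\begin{lemma}\label{lem:square}
If $x(\xi)\neq0$, then there is a simple ideal $\s\cong\so(3)$ such
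that $x(\xi)$ is nonzero on $C_{\alpha}$ exactly when $\alpha$ is a
root of $\s$.
\end{lemma}

\begin{proof}
Put $\tor_{i}=\tor\cap\g_{i}$ and
$\tor'=\tor_{1}\oplus\dots\oplus\tor_{r}$. By Borel's
theorem~\cite{Bo}, $H^{\ast}(G/T;\R)$ is the algebra of polynomials on
$\tor'$, with linear forms in degree two, modulo the ideal generated
by the homogeneous $W$-invariants of positive degree. The value on
$C_{\alpha}$ of the class of a linear form $\lambda$ is a nonzero
multiple of $\lambda(\alpha)$.

There are no linear invariants on $\tor'$. The quadratic invariants
are the combinations of the forms $\kappa_{i}$, where $\kappa_{i}$ is
the squared norm of the $\tor_{i}$-component. Let $\lambda\neq0$
represent $x(\xi)$. By \eqref{eq:u}, we have an identity of quadratic
forms
$$
\lambda^{2}=c_{1}\kappa_{1}+\dots+c_{r}\kappa_{r}.
$$
The left side has rank one. The rank of the right side is
$\sum_{c_{i}\neq0}\rank\g_{i}$. So exactly one $c_{i}$ is nonzero, the
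ideal $\s=\g_{i}$ has rank one, and $\lambda$ vanishes on $\tor_{j}$
for $j\neq i$.
\end{proof}

\subsection{Convexity}

\begin{proposition}\label{prop:convex}
Let $\xi\in\tor$ be dominant, with $m(\xi)>0$ and $x(\xi)=0$. Then
$$
m(\eta)\geq m(\xi)\qquad\text{for all}\quad\eta\in\conv\Orb_{\xi}.
$$
\end{proposition}

\begin{proof}
Consider the closed set
$$
\Sigma=\{\zeta\in\tor\mid m(\zeta)\geq m(\xi),\ x(\zeta)=0\}.
$$

\textit{Step} I. We claim that if $\zeta\in\Sigma$ and $\alpha$ is a
root, then
\begin{equation}\label{eq:segment}
[\zeta,s_{\alpha}\zeta]\subset\Sigma.
\end{equation}
We may assume $c\neq0$ in \eqref{eq:root}. For $g\in G$, restrict the
map $R\circ\Ad_{g}$ to the ball \eqref{eq:ball}. On the boundary it is
the restriction of $\varphi_{\zeta}$ to $gC_{\alpha}$. So it has
degree zero there, and its values satisfy $q\geq m(\zeta)$. By
Lemma~\ref{lem:min}(a), the same inequality holds on the whole ball.
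Since $g$ is arbitrary, $m\geq m(\zeta)>0$ on the segment. The class
$x$ is then defined along the segment and is constant, hence zero.
This proves \eqref{eq:segment}.

\textit{Step} II. The function $m$ and the set $\conv\Orb_{\xi}$ are
invariant, so we may assume that $\eta\in\tor$ is dominant. By
Kostant's theorem~\cite{Ko}, the orthogonal projection of $\Orb_{\xi}$
to $\tor$ is $\conv(W\xi)$. Therefore $\eta\in\conv(W\xi)$. Let $Q$ be
the cone of nonnegative combinations of the simple roots. Since $\xi$
is dominant, $\xi-w\xi\in Q$ for all $w\in W$, and so $\xi-\eta\in Q$.
Thus the closed set
$$
\Sigma_{\eta}=\{\zeta\in\Sigma\mid\zeta\text{ is dominant and }
\zeta-\eta\in Q\}
$$
contains $\xi$. Choose $\zeta\in\Sigma_{\eta}$ of least norm, and
write $\zeta-\eta=\sum c_{i}\alpha_{i}$ with $c_{i}\geq0$.

Suppose that $\zeta\neq\eta$. Then
$$
0<|\zeta-\eta|^{2}=\sum c_{i}\langle\zeta-\eta,\alpha_{i}\rangle,
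$$
so for some $i$ we have
$$
c_{i}>0,\qquad
\langle\zeta,\alpha_{i}\rangle>\langle\eta,\alpha_{i}\rangle\geq0.
$$
For small $\varepsilon>0$, put $\zeta'=\zeta-\varepsilon\alpha_{i}$.
This vector lies on $[\zeta,s_{\alpha_{i}}\zeta]$ and hence in
$\Sigma$. It is dominant, because $\langle\zeta,\alpha_{i}\rangle>0$
and $\langle\alpha_{i},\alpha_{j}\rangle\leq0$ for $j\neq i$. Also
$\zeta'-\eta\in Q$ and $|\zeta'|<|\zeta|$. This contradicts the choice
of $\zeta$. Hence $\eta=\zeta\in\Sigma$.
\end{proof}

We can now describe the orbits which are mapped to $\N$.

\begin{theorem}\label{th:point}
Let $R:\,\g\rightarrow V$ be linear and let $\xi\in\g$. Then
$R(\Orb_{\xi})\subset\N$ if and only if one of the following
conditions holds{\rm:}

{\rm(I)} $R(\conv\Orb_{\xi})\subset\N${\rm;}

{\rm(II)} there is an ideal $\s\cong\so(3)$ such that $q\circ R$ is
positive definite on $\s$ and, with $L=R|_{\s}$ and
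$\xi'=\xi-\xi_{\s}$,
\begin{equation}\label{eq:dominate}
|\xi_{\s}|>\|R(\eta)\|_{L}\qquad
\text{for all}\quad\eta\in\Orb_{\xi'}.
\end{equation}
The two conditions exclude each other, and the ideal in {\rm(II)} is
unique. Condition {\rm(I)}, and condition {\rm(II)} for a given $\s$,
are open in $(R,\xi)$.
\end{theorem}

\begin{proof}
We may assume that $\xi\in\tor$ is dominant. For any ideal
$\s\cong\so(3)$, the orbit $\Orb_{\xi}$ is the union of the spheres
\begin{equation}\label{eq:spheres}
S_{\eta}=\eta+\{y\in\s\mid|y|=|\xi_{\s}|\},\qquad\eta\in\Orb_{\xi'}.
\end{equation}
These are the images of the translates of $C_{\alpha}$, where $\alpha$
is a root of $\s$.

Assume that $R(\Orb_{\xi})\subset\N$. If $x(\xi)=0$, then
Proposition~\ref{prop:convex} gives~(I). Otherwise, take $\s$ from
Lemma~\ref{lem:square}. The map $\varphi_{\xi}$ is not constant on
$C_{\alpha}$, so $\xi_{\s}\neq0$, and $R$ has nonzero degree on each
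sphere \eqref{eq:spheres}. Apply Lemma~\ref{lem:min}(b) to
$y\mapsto R(\eta)+Ly$. It shows that $q\circ L$ is positive definite
and that $K(R(\eta))$ lies in the open ball of radius $|\xi_{\s}|$.
This is~(II).

Conversely, (I) implies $R(\Orb_{\xi})\subset\N$. It also implies
$x(\xi)=0$, since $\varphi_{\xi}$ then factors through a convex subset
of $\N$. If (II) holds, Lemma~\ref{lem:norm} shows that $R$ maps each
sphere \eqref{eq:spheres} to $\N$ with degree $\pm1$. Hence
$R(\Orb_{\xi})\subset\N$, and $x(\xi)$ is nonzero on the root sphere
of $\s$. So (I) fails, and $\s$ is the ideal of
Lemma~\ref{lem:square}.

The openness follows from the compactness of the orbits and the
continuity statement in Lemma~\ref{lem:norm}.
\end{proof}

\begin{remark}\label{rem:AT}
Suppose that $\g$ is simple of rank at least two. Let
$\ell:\,\g\rightarrow\Pi$ be a linear map to a positive $3$-plane, and
let $v\in\Pi\setminus\ell(\Orb_{\xi})$. Apply Theorem~\ref{th:point}
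to $\g\oplus\R$, the vector $(\xi,1)$, and the map
$R(\eta,t)=\ell(\eta)-tv$. Only (I) can hold, so
$v\notin\ell(\conv\Orb_{\xi})$. Thus every linear image of $\Orb_{\xi}$
in $\R^{3}$ is convex. For $\mathfrak{su}(n)$, $n\geq3$, this is the
theorem of Au-Yeung and Tsing~\cite{AT}. Images in the plane, for all
compact groups, are treated in \cite{Ta}.
\end{remark}

\section{Fat vectors over a four-manifold}

From now on $B$ is a connected four-manifold, unless stated otherwise.
For an ideal $\s\cong\so(3)$ of $\g$, put
$$
E_{\s}=P\times_{G}\s.
$$
This is an oriented Euclidean bundle of rank three. The connection
$\theta$ induces a metric connection on $E_{\s}$ whose curvature is
the $\s$-component of $F$.

\subsection{The type of a fat vector}
Let $\xi$ be fat. The $4$-forms $R_{p}(\xi)\wedge R_{p}(\xi)$ are
nonzero. Since the fibers of $P$ are connected, they define an
orientation of $B$. Using this orientation, we can apply
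Theorem~\ref{th:point} to each $R_{p}$.

\begin{theorem}\label{th:dichotomy}
A vector $\xi\in\g$ is fat for $\theta$ if and only if one of the
following mutually exclusive conditions holds{\rm:}

{\rm(I)} all vectors in $\conv\Orb_{\xi}$ are fat{\rm;}

{\rm(II)} for some ideal $\s\cong\so(3)$, the connection on $E_{\s}$
is definite and, for the orientation which it induces,
\eqref{eq:dominate} holds for $R=R_{p}$ at every $p\in P$.

In case {\rm(I)}, $R(\xi_{\z})$ is a symplectic form on $B$. In case
{\rm(II)}, the ideal $\s$ is unique and $\xi_{\s}\neq0$. The
alternative, together with the ideal, is the same for all vectors in a
connected set of fat vectors.
\end{theorem}

\begin{proof}
Let $\xi$ be fat. At each $p$, exactly one of the alternatives of
Theorem~\ref{th:point} holds, with a definite choice of $\s$ in the
second case. Each alternative is an open condition on $p$, and $P$ is
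connected. So the same alternative holds at all points. This gives (I)
or (II). The converse, the exclusiveness, and the uniqueness of $\s$
follow from the same theorem at each point.

In case (I), $\xi_{\z}$ is fat by \eqref{eq:center}. So the closed
form $R(\xi_{\z})$ is nondegenerate. Finally, on a connected set of
fat vectors the orientation of $B$ is constant, and the last assertion
follows from the openness in $\xi$ at one fixed $p$.
\end{proof}

We say that $\xi$ is of \textit{type} I or of \textit{type} II,
accordingly.

\begin{remark}
Suppose that $B$ is closed and that the connection on $E_{\s}$ is
definite. Then
$$
\nu(\eta)=\max_{p\in P}\|R_{p}(\eta)\|_{R_{p}|_{\s}}
$$
is an invariant seminorm on $\s^{\perp}$. The fat vectors of type II
belonging to $\s$ form exactly the open cone
$|\xi_{\s}|>\nu(\xi-\xi_{\s})$.
\end{remark}

\begin{corollary}\label{cor:none}
If $\g$ is semisimple and has no ideal $\so(3)$, then no
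$G$-connection over any four-manifold, closed or not, has a fat
vector.
\end{corollary}

\begin{proof}
Type I would make the zero vector fat, and type II is impossible.
\end{proof}

\textbf{General fibers.}
The dichotomy also governs bundles whose fibers are not orbits.

\begin{corollary}
Let $M$ be a connected Hamiltonian $G$-manifold, and suppose that the
coupling form on $P\times_{G}M$ is symplectic. Then either $B$ is
symplectic, or there is an ideal $\s$ with the following properties{\rm:}
the connection on $E_{\s}$ is definite, $M$ fibers equivariantly over
$S^{2}$, and $P\times_{G}M$ fibers over the twistor space of this
connection.
\end{corollary}

\begin{proof}
The set $\mu(M)$ is connected and consists of fat vectors. If they are
of type I, then $B$ is symplectic. Otherwise they are of type II for
one ideal $\s$, and $\mu_{\s}$ has no zeros. The map
$\mu_{\s}/|\mu_{\s}|$ is equivariant and takes values in the
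homogeneous space $S^{2}\subset\s$. So it is a fiber bundle, and so is
the induced map from $P\times_{G}M$ to the sphere bundle of $E_{\s}$.
\end{proof}

Let $H\subset G$ be a closed subgroup with Lie algebra $\mathfrak{h}$.
The bundle $P/H\rightarrow B$ is \textit{fat} in the Riemannian sense
of \cite{We} if all nonzero vectors in $\mathfrak{h}^{\perp}$ are fat.

\begin{corollary}
If $P/H\rightarrow B$ is fat and $d=\dim G/H\geq2$, then either some
$E_{\s}$ has a definite connection, or $B$ carries $d$ closed
$2$-forms all of whose nontrivial constant combinations are
symplectic.
\end{corollary}

\begin{proof}
The set $\mathfrak{h}^{\perp}\setminus\{0\}$ is connected, so its
vectors have the same type. In type I, take the forms $R(\xi_{\z})$
with $\xi$ running through a basis of $\mathfrak{h}^{\perp}$.
\end{proof}

\subsection{Main results}
We first decide when a given bundle has a fat vector for some
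connection.

\begin{theorem}\label{th:bundles}
Let $P$ be a principal $G$-bundle over a closed connected
four-manifold $B$. It has a connection with a fat vector if and only
if at least one of the following holds{\rm:}

{\rm(a)} for some $\zeta\in\z$, the characteristic class
$[R(\zeta)]\in H^{2}(B;\R)$ contains a symplectic form{\rm;}

{\rm(b)} for some ideal $\s\cong\so(3)$, the bundle $E_{\s}$ admits a
definite connection.
\end{theorem}

\begin{proof}
The necessity is Theorem~\ref{th:dichotomy}. For the sufficiency,
start with any connection $\theta$.

In case (a), let $\omega=R(\zeta)+d\beta$ be symplectic. Since $B$ is
closed, $\zeta\neq0$. Replacing $\theta$ by
$\theta+|\zeta|^{-2}(\pi^{\ast}\beta)\,\zeta$ replaces $R(\zeta)$ by
$\omega$. So $\zeta$ becomes fat.

In case (b), the definite connection differs from the one induced by
$\theta$ by a $1$-form with values in $\so(E_{\s})$. The adjoint
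action identifies $\so(E_{\s})$ with the subbundle $E_{\s}$ of
$P\times_{G}\g$. Adding this form to $\theta$, we get a connection on
$P$ for which all nonzero vectors of $\s$ are fat.
\end{proof}

\begin{theorem}\label{th:bases}
A closed connected four-manifold is the base of a principal bundle
with compact connected structure group and a connection with a fat
vector if and only if it admits a symplectic form or a definite
connection.
\end{theorem}

\begin{proof}
The necessity follows from Theorem~\ref{th:bundles}. A definite
connection is itself an example, with $G=SO(3)$. A symplectic form can
be perturbed and rescaled so that its class is integral, and it is
then a multiple of the curvature of a circle bundle.
\end{proof}

\begin{corollary}\label{cor:topol}
Let $B$ be a closed connected oriented four-manifold with
\begin{equation}\label{eq:neg}
2\chi(B)+3|\tau(B)|\leq0.
\end{equation}
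Then $B$ is the base of a bundle with a fat vector if and only if it
is symplectic for one of its orientations. In particular{\rm:}

{\rm(a)} if $b_{2}(B)=0$ and $b_{1}(B)>0$, then $B$ is not such a
base{\rm;}

{\rm(b)} for a closed connected oriented $3$-manifold $Y$, the product
$S^{1}\times Y$ is such a base if and only if $Y$ fibers over the
circle.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:definite}, inequality \eqref{eq:neg} excludes
definite connections for both orientations. In (a), we have $\tau=0$
and $\chi=2-2b_{1}\leq0$, and there is no symplectic class. In (b),
$\chi=\tau=0$. By the theorems of Thurston~\cite{Th} and Friedl and
Vidussi~\cite{FV}, $S^{1}\times Y$ is symplectic if and only if $Y$
fibers over the circle.
\end{proof}

Over the sphere the answer is completely explicit. Let $G$ be simply
connected, with simple factors $G_{1},\dots,G_{r}$. A principal
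$G$-bundle over $S^{4}$ is classified by integers
$k_{i}\in\pi_{3}(G_{i})\cong\mathbb{Z}$.

\begin{corollary}
The bundle with invariants $(k_{1},\dots,k_{r})$ has a connection with
a fat vector if and only if $G_{i}=SU(2)$ and $k_{i}=\pm1$ for some
$i$.
\end{corollary}

\begin{proof}
Condition (a) of Theorem~\ref{th:bundles} cannot hold. If
$G_{i}=SU(2)$ and $\s=\g_{i}$, then $|p_{1}(E_{\s})[S^{4}]|=4|k_{i}|$.
By \eqref{eq:ht}, a definite connection requires $|k_{i}|=1$.
Conversely, if $|k_{i}|=1$, then $E_{\s}$ is $\Lambda^{+}$ or
$\Lambda^{-}$. The Levi-Civita connection of the round metric is
definite on both.
\end{proof}

Finally, we identify the symplectic manifolds obtained from fat
orbits.

\begin{theorem}\label{th:deform}
Let $\xi$ be fat, and let $X=P/G_{\xi}$. There is a path of symplectic
coupling forms on $X$ of the form
\begin{equation}\label{eq:path}
\rho^{\ast}\omega+t\Omega,\qquad0<t\leq1,
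\end{equation}
which equals $\Omega_{\xi}$ at $t=1$. Here $\rho:\,X\rightarrow Z$ is
a bundle of coadjoint orbits, $\omega$ is a symplectic form on $Z$,
and $\Omega$ is closed and symplectic on the fibers of $\rho$. In type
{\rm I}, $Z=B$. In type {\rm II}, $Z$ is the twistor space of the
definite connection on $E_{\s}$.
\end{theorem}

\begin{proof}
Put $\xi_{0}=\xi_{\z}$ in type I and $\xi_{0}=\xi_{\s}$ in type II.
Let
$$
\xi_{t}=\xi_{0}+t(\xi-\xi_{0}),\qquad0\leq t\leq1.
$$
All these vectors are fat. In type I they belong to
$\conv\Orb_{\xi}$ by \eqref{eq:center}. In type II they satisfy
\eqref{eq:dominate}, by the homogeneity of the norm.

The vectors $\xi_{0}$ and $\xi-\xi_{0}$ lie in complementary ideals.
Hence, for $t>0$,
$$
G_{\xi_{t}}=G_{\xi_{0}}\cap G_{\xi-\xi_{0}}=G_{\xi},
$$
and all the forms $\Omega_{\xi_{t}}$ with $t>0$ live on $X$. Put
$Z=P/G_{\xi_{0}}$ and $\omega=\Omega_{\xi_{0}}$. In type I this is
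$(B,R(\xi_{\z}))$. In type II it is the twistor space, with a positive
multiple of its coupling form. The projection $\rho:\,X\rightarrow Z$
has fiber $G_{\xi_{0}}/G_{\xi}\cong\Orb_{\xi-\xi_{0}}$. Let $\Omega$
be the form on $X$ defined by $d\langle\xi-\xi_{0},\theta\rangle$. It
restricts to the orbit form on this fiber. Since
$d\langle\xi_{t},\theta\rangle$ is affine in $t$, the form
$\Omega_{\xi_{t}}$ equals \eqref{eq:path}.
\end{proof}

We close with two examples. The first shows that both types can occur
for one connection. The second shows that the dimension of the base is
essential.

\begin{example}
Take the unitary frame bundle of $\mathbb{CP}^{2}$ with the
Levi-Civita connection of the Fubini--Study metric. Identify
$\mathfrak{u}(2)$ with $\R\sigma\oplus\Lambda^{-}$, where $\sigma$ is
the K\"ahler form. Up to a common factor, the curvature operator is
$$
R(\xi)=3\xi_{\z}+\xi_{\s},\qquad\s=\Lambda^{-}.
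$$
So $q(R(\xi))$ is a positive multiple of
$9|\xi_{\z}|^{2}-|\xi_{\s}|^{2}$ for the complex orientation. The
vectors with $3|\xi_{\z}|>|\xi_{\s}|$ are fat of type I. The vectors
with $3|\xi_{\z}|<|\xi_{\s}|$ are fat of type II, and they induce the
opposite orientation. For $\xi_{\s}\neq0$, the total space
$P/G_{\xi}$ is the manifold of complete flags in $\mathbb{C}^{3}$.
\end{example}

\begin{example}\label{ex:spheres}
Consider the frame bundle $SO(2n+1)\rightarrow S^{2n}$ of the round
sphere. Its curvature operator is the identity of
$\so(2n)=\Lambda^{2}\R^{2n}$, so every invertible skew-symmetric
matrix is a fat vector \cite{Re}. For $n\geq3$ the algebra $\so(2n)$
is simple of rank $n$. Thus the conclusions of
Corollary~\ref{cor:none} and Theorem~\ref{th:dichotomy} fail over
$S^{2n}$ for all $n\geq3$. For $n=2$, the algebra splits as
$\Lambda^{+}\oplus\Lambda^{-}$. The fat vectors are those with
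$|\xi_{+}|\neq|\xi_{-}|$, and they are all of type II.
\end{example}

\end{document}
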